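# Wavelength selection without sources: stable traveling mesas in two-component mass-conserving reaction–diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-component reaction–diffusion systems that conserve mass are expected to coarsen to completion, so that a finite wavelength would require source terms or a third species. We prove that this expectation fails in one dimension once patterns are allowed to move. For any unequal diffusion constants, we construct polynomial kinetics with trains of traveling mesas that are spectrally stable on the line and nonlinearly stable on rings holding any number of periods. Stability survives small changes of the kinetics. For narrow interfaces with weak feedback we derive a sharp stability criterion. It yields a closed formula for the threshold wavelength and allows the stable wavelengths to be placed in a prescribed band.

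---

Which ingredients a system needs in order to maintain a finite wavelength is a basic question of pattern formation. Two-component mass-conserving reaction–diffusion (MCRD) systems, the minimal models of cell polarity [1,2], are the standard example of what is not enough. Brauns *et al.* [3] traced their coarsening to a competition for mass between stationary peaks or mesas. They concluded that it is generically uninterrupted, and showed that weak production and degradation stop it at a wavelength that diverges as these sources vanish.

In this Letter, we prove that no sources are needed. There is an open set of two-component MCRD systems in which periodic patterns persist in arbitrarily long domains. These patterns travel.

The theory of Ref. [3] was later developed by singular perturbation methods [4]. Rigorous instability results exist for stationary patterns of systems with variational structure [5] and of the shadow limit [6]. Recent work continues to regard dilute two-component systems as coarsening whatever their kinetics [7], and obtains finite wavelengths from interactions [7] or from a third component [8]. Oscillating polarity has been found with two components [9], and traveling waves with three [10]. Closest to our result is the numerical finding of Brauns and Marchetti [11] that traveling droplets stop coarsening in a nonreciprocal Cahn–Hilliard model. That model has two conserved fields and selects no preferred wavelength. We know of no earlier demonstration of wave trains that are stable at all system sizes in a two-component MCRD system.

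We consider
$$\partial_tu=D_u\partial_x^2u+f(u,v),\qquad \partial_tv=D_v\partial_x^2v-f(u,v),\tag{1}$$
with positive constants $D_u\ne D_v$. The total density $\rho=u+v$ obeys $\partial_t\rho=D_v\partial_x^2\eta$, where $\eta=v+(D_u/D_v)u$ is the mass-redistribution potential [1,3]. Put $c=1-D_u/D_v$, $w=-\eta/c$ and $g(u,w)=f(u,v)$. Then
$$\partial_tu=D_u\partial_x^2u+g(u,w),\qquad \partial_t(w-u)=D_v\partial_x^2w .\tag{2}$$
The mean $r=-\bar\rho/c$ of $w-u$ is conserved. A wave with speed $V\neq0$ is a $\Lambda$-periodic function of $\xi=x-Vt$ that satisfies
$$D_uu''+Vu'+g(u,w)=0,\qquad D_vw'=V(u+r-w).\tag{3}$$

Perturbations $e^{\lambda t}(\varphi,\psi)$ of $(u,w)$ obey
$$\lambda\varphi=\mathcal L\varphi+g_w\psi,\qquad(\lambda-V\partial_\xi)(\psi-\varphi)=D_v\psi'',\tag{4}$$
where $\mathcal L=D_u\partial_\xi^2+V\partial_\xi+g_u$. The spectrum on the line consists of the eigenvalues for Bloch modes, which gain a factor $e^{ik\Lambda}$ per period, with $|k|\le\pi/\Lambda$. We use the standard notion of diffusive stability (cf. [12]) and call a wave *stable* if:

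- **(D1)** The only eigenvalue with $\operatorname{Re}\lambda\ge0$ is $\lambda=0$ at $k=0$.
- **(D2)** This eigenvalue has algebraic multiplicity two. It splits into analytic branches $\lambda_j=i\omega_jk-d_jk^2+O(k^3)$ with real $\omega_1\ne\omega_2$ and $d_j>0$.

The two branches come from translation invariance and mass conservation. We call a wave *unstable* if it has an eigenvalue with $\operatorname{Re}\lambda>0$.

**Theorem 1.** *Let $D_u\neq D_v$, and let $I$ and $J$ be disjoint compact subsets of $(0,\infty)$. There are a polynomial $f$ and a mean density $\bar\rho$ such that, for each $\Lambda\in I\cup J$, Eq. (1) has a traveling wave with one mesa per wavelength $\Lambda$. It is stable if $\Lambda\in I$ and unstable if $\Lambda\in J$. Each stable wave has two further properties.*

*(a) On a ring of length $N\Lambda$, for any $N\ge1$, every solution that has the same mass and starts sufficiently close in $H^1$ converges exponentially to a translate of the wave.*

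*(b) The wave persists as a stable wave for all kinetics that are sufficiently $C^2$-close to $f$ near its orbit. After a constant shift of $u$ and $v$, these include mass-action kinetics.*

We first explain the mechanism. The estimates are proved in the Supplemental Material (SM) below.

***Monotone kinetics forbid propagation.***—An exact identity shows why these waves do not occur in the familiar models. Let $G(u,w)=\int_0^ug(s,w)\,ds$. Multiply the first equation in (3) by $u'$ and integrate over a period:
$$V\oint u'^2=\oint G_w(u,w)\,w'=\oint\big[G_w(u,w)-G_w(w-r,w)\big]w'.$$
The second equation in (3), together with $g_w=-cf_v$, then gives
$$V^2\oint u'^2=-(D_v-D_u)\oint\bar f_v\,w'^2 .\tag{5}$$
Here $\bar f_v$ is the average of $f_v$ along the segment from $(w-r,w)$ to $(u,w)$.

Thus no nonconstant periodic wave can travel if $D_u<D_v$ and $f_v\ge0$. This covers the recruitment and Brusselator kinetics used as examples in Ref. [3]. Propagation requires that an increase of $v$ lowers the conversion rate somewhere, as in substrate inhibition. The assumption $D_u\ne D_v$ is also necessary: otherwise $\rho$ is constant on a periodic wave, and the same integration gives $V\oint u'^2=0$.

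***Moving mesas sustain gradients of the potential.***—We choose
$$g(u,w)=(1-u^2)\Big[\frac{2D_uu}{\varepsilon^2}+\frac{h(w)}{\varepsilon}\Big],\tag{6}$$
with a smooth function $h$ and a small interface width $\varepsilon$. At constant $w$, the profile $u=-\tanh[(x-h(w)t)/\varepsilon]$ solves the first equation in (2). The plateau $u=1$ therefore invades $u=-1$ at speed $h(w)$. Formally, the limit $\varepsilon\to0$ is a Stefan problem with kinetic undercooling [13].

Consider mesas with $u=1$ on $(0,\ell)$ and $u=-1$ on $(\ell,\Lambda)$, moving at $V>0$. Define
$$a=\frac{V\ell}{D_v},\quad b=\frac{V(\Lambda-\ell)}{D_v},\quad L=a+b,\quad A=e^{-a},\quad B=e^{-b}.$$
By Eq. (3), $w$ relaxes exponentially on each plateau. Its values at the front ($\xi=\ell$) and at the back ($\xi=0$) are $y_1=r+Y_1$ and $y_2=r-Y_2$, where
$$Y_1=1-\frac{2A(1-B)}{1-AB},\qquad Y_2=1-\frac{2B(1-A)}{1-AB}.\tag{7}$$
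Equivalently,
$$e^a=\frac{1+Y_2}{1-Y_1},\qquad e^b=\frac{1+Y_1}{1-Y_2},\qquad |Y_j|<1,\quad Y_1+Y_2>0.\tag{8}$$
Both interfaces move at the same speed if
$$h(y_1)=V=-h(y_2).\tag{9}$$
We call a solution of Eqs. (7) and (9) a *sharp wave*.

***A criterion for interrupted coarsening.***—The feedback of the potential on interface $j$ is measured by $\kappa_j=-h'(y_j)/V$. Widening the mesa at fixed $L$ and $r$ raises $y_j$ at the rates
$$\alpha_1=\frac{\partial y_1}{\partial a}=\frac{2A}{1-AB},\qquad \alpha_2=\frac{\partial y_2}{\partial a}=\frac{2B}{1-AB}.$$
Now change the mass at fixed $L$. Equal interface speeds require $\sum_j\kappa_j(dr+\alpha_j\,da)=0$. The mean of $w$ is $r+(a-b)/L$, so
$$\frac{d\bar\eta}{d\bar\rho}=\Gamma:=1-\frac2L\,\frac{\kappa_1+\kappa_2}{\kappa_1\alpha_1+\kappa_2\alpha_2}.\tag{10}$$
For stationary patterns, the potential falls when mass is added, and this drives mass competition [3]. Traveling mesas can have the opposite response, $\Gamma>0$. Excess mass then diffuses away. For weak feedback, this condition and the signs of the $\kappa_j$ control the entire spectrum.

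**Theorem 2.** *Consider a sharp wave with $\kappa_j=\delta\hat\kappa_j$, where $\hat\kappa_1$, $\hat\kappa_2$, $\beta:=\hat\kappa_1\alpha_1+\hat\kappa_2\alpha_2$ and $\Gamma$ are nonzero. There is a $\delta_0>0$, depending only on $(a,b,\hat\kappa_1,\hat\kappa_2)$, such that the following holds for $0<\delta<\delta_0$. For all small $\varepsilon$, Eqs. (2) and (6) have a wave with the same $\Lambda$ and $r$ that converges to the sharp wave as $\varepsilon\to0$. It is stable if*
$$\kappa_1>0,\qquad\kappa_2>0,\qquad\Gamma>0,\tag{11}$$
*and unstable otherwise. The bounds on $\delta$ and $\varepsilon$ are locally uniform in the parameters.*

The proof reduces Eq. (4) to equations for the interfaces, in the spirit of Nishiura and Fujii [14]. The main difficulty is that both neutral branches touch the imaginary axis, so convergence of the spectrum alone does not imply stability.

***Wavelength selection at fixed mass.***—Let $h$ be odd and put $y_1=-y_2=y$. The two conditions in Eq. (9) then coincide, and $\kappa_1=\kappa_2=-h'(y)/h(y)$. For fixed $|r|<1$, Eq. (8) gives a branch of sharp waves, defined wherever $0<y<1-|r|$ and $h(y)>0$:
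$$\Lambda(y)=\frac{D_vL(y)}{h(y)},\qquad L(y)=\ln\frac{(1+y)^2-r^2}{(1-y)^2-r^2}.\tag{12}$$
The function $L(y)$ increases from $0$ to $\infty$. Since $\alpha_1-\alpha_2=2r$ and $\alpha_1\alpha_2=\sinh^{-2}(L/2)$,
$$\Gamma=1-\frac{2/L}{\sqrt{r^2+\sinh^{-2}(L/2)}}.\tag{13}$$
At $r=0$ this is negative, so mass competition survives when mesas and gaps have equal widths. However,
$$\sinh^{-2}x=\sum_{n\in\mathbb Z}(x+i\pi n)^{-2}>x^{-2}-\tfrac13 .$$
Hence $\Gamma>0$ *at every wavelength* if $r^2\ge1/3$. We fix such an $r$.

(*i*) *An explicit threshold.* Take $h(w)=h_0w(3y_*^2-w^2)$ with $h_0>0$ and $0<y_*<1-|r|$. The feedback changes from negative to positive at $y=y_*$, where $\Lambda'(y_*)>0$. It is small nearby, so Theorem 2 applies on both sides of
$$\Lambda_{\rm stop}=\frac{D_v}{2h_0y_*^3}\,\ln\frac{(1+y_*)^2-r^2}{(1-y_*)^2-r^2}.\tag{14}$$
Precisely, fix any $\Lambda\neq\Lambda_{\rm stop}$ in a neighborhood of $\Lambda_{\rm stop}$. For small $\varepsilon$, the wave is unstable if $\Lambda<\Lambda_{\rm stop}$ and stable if $\Lambda>\Lambda_{\rm stop}$. This threshold is finite although mass is conserved exactly.

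(*ii*) *A prescribed band.* Let $I$ and $J$ be as in Theorem 1, and fix $V_0>0$. Choose a compact interval $\mathcal Y\subset(0,1-|r|)$ whose image under $y\mapsto D_vL(y)/V_0$ contains $I\cup J$ in its interior. Choose a smooth function $h_1$ with $h_1'=-1$ near the preimage of $I$ and $h_1'=1$ near the preimage of $J$.

By the Weierstrass theorem, there is an odd polynomial $h$ within $\delta^2$ of $V_0(1+\delta h_1)$ in $C^1(\mathcal Y)$. For small $\delta$, the branch (12) attains every $\Lambda\in I\cup J$, with $\kappa_j=\delta+O(\delta^2)$ on $I$ and $\kappa_j=-\delta+O(\delta^2)$ on $J$. The widths $a,b$ stay in a compact set independent of $\delta$. We can therefore fix first one $\delta$ and then one $\varepsilon$ for which Theorem 2 applies on all of $I\cup J$. This proves the first assertion of Theorem 1. Parts (a) and (b) are proved in SM Sec. 4.

Uninterrupted coarsening is thus not a consequence of having two components and a conservation law. Our results are compatible with the analysis of stationary patterns in Refs. [3,4], and Eq. (5) identifies the property of the usual kinetics that rules out traveling alternatives.

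Several questions remain open. We have proved that the criterion (11) is sharp only for narrow interfaces and weak feedback. The neighborhood in Theorem 1(a) may depend on $N$, and other attractors may coexist with the waves. We have not determined which wavelength emerges from random initial data, or whether planar trains are stable in higher dimensions.

## Supplemental Material

We choose the time unit so that $D_u=1$ and write $D=D_v$. Norms are taken over one period, and $\|\cdot\|$ is the $L^2$ norm. The positive constants $C$ and $c_0$ may change between lines. They do not depend on $\varepsilon$ and are locally uniform in the parameters. The sign $\simeq$ denotes equality up to terms that are exponentially small in $1/\varepsilon$.

### 1. Existence of the waves

Fix $\Lambda$ and $r$, and let $(\ell,V)$ vary near its sharp-wave value. Put $\xi_1=\ell$, $\xi_2=0$, $s_1=1$ and $s_2=-1$. Let $\chi_j$ be cutoffs equal to one near $\xi_j$, with disjoint supports of fixed size.

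Let $U$ be a smooth periodic profile that equals $-s_j\tanh[(\xi-\xi_j)/\varepsilon]$ on $\operatorname{supp}\chi_j$ and is exponentially close to $\pm1$, with its derivatives, elsewhere. Define
$$z_j=\chi_j\varepsilon^{-1}\operatorname{sech}^2[(\xi-\xi_j)/\varepsilon],\qquad\|\varphi\|_\varepsilon^2=\|\varphi\|^2+\varepsilon^2\|\varphi'\|^2 .$$
Then $\|z_j\|^2\simeq4/(3\varepsilon)$ and $\|\varphi\|_\infty\le C\varepsilon^{-1/2}\|\varphi\|_\varepsilon$.

On the line, the operator $-\partial^2+6\tanh^2-2$ has kernel $\operatorname{sech}^2$, and the rest of its spectrum lies in $[3,\infty)$. Localizing with a fixed partition of unity costs only $O(1)\|\varphi\|^2$. This gives the standard interface estimate (cf. [15])
$$\|\varphi'\|^2+\varepsilon^{-2}\oint(6U^2-2)|\varphi|^2\ge c_0\varepsilon^{-2}\|\varphi\|_\varepsilon^2,\tag{S1}$$
valid whenever $|\langle z_j,\varphi\rangle|=o(1)\|z_j\|\|\varphi\|$ for both $j$.

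The second equation in (3) gives $w=r+\mathcal K_Vu$, where $\mathcal K_V$ is convolution with a bounded periodic exponential kernel. Write $u=U+\varphi$ with $\langle z_j,\varphi\rangle=0$. The first equation becomes
$$-\varphi''+\varepsilon^{-2}(6U^2-2)\varphi=\mathcal N(\varphi),$$
$$\mathcal N\simeq VU'+V\varphi'+\varepsilon^{-1}(1-u^2)h(w)-\varepsilon^{-2}(6U\varphi^2+2\varphi^3).$$

We have $\|\mathcal N(0)\|=O(\varepsilon^{-1/2})$. On a ball $\|\varphi\|_\varepsilon\le C\varepsilon^{3/2}$, the map $\mathcal N$ is Lipschitz into $L^2$ with constant $O(\varepsilon^{-1})$. By (S1), the inverse of the left side, projected orthogonally to the $z_j$, has norm $O(\varepsilon^2)$. The projected equation is therefore a contraction. Its solution is continuous in $(\ell,V)$ and satisfies
$$\|\varphi\|=O(\varepsilon^{3/2}),\qquad\|\varphi'\|=O(\varepsilon^{1/2}),\qquad\|\varphi\|_\infty=O(\varepsilon).\tag{S2}$$

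The function $w$ is uniformly Lipschitz and within $O(\varepsilon)$ of its sharp-interface form. The two remaining equations, $\langle z_j,\mathcal N\rangle\simeq0$, therefore read
$$h(y_j)-s_jV=O(\varepsilon),\qquad j=1,2,$$
with continuous right sides. In the variables $(a,\ln V)$, the left sides have Jacobian determinant $-V^2[\delta\beta+O(\delta^2)]$ at the sharp wave. This is nonzero for small $\delta$. Brouwer's theorem then gives an exact solution with $(\ell,V)$ within $O(\varepsilon)$ of the sharp values.

We also need decay estimates. Let $d(\xi)$ be the distance to the nearest interface. Where $d/\varepsilon$ is large, the deviation $e=1\mp u$ from the plateau solves $e''+Ve'=pe$ with $p\ge3\varepsilon^{-2}$. The maximum principle and the profile equation give
$$|1-u^2|+\varepsilon|u'|+\varepsilon^2|u''|\le Ce^{-d/\varepsilon}.\tag{S3}$$

### 2. Reduction of the eigenvalue problem

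In this section $\operatorname{Re}\lambda\ge-c_0$, and $k$ lies in a small complex neighborhood of $[-\pi/\Lambda,\pi/\Lambda]$.

*Interface modes.* Put $Z_j=-s_j\chi_ju'$ and $Z_j^*=e^{V(\xi-\xi_j)}Z_j$, extended periodically. By (S2) and (S3), both differ from $z_j$ by $O(\varepsilon^{1/2})$ in $L^2$. Differentiating Eq. (3) gives $\mathcal Lu'=-g_ww'$, so
$$\mathcal LZ_j\simeq s_j\chi_jg_ww',\qquad\mathcal L^\dagger Z_j^*=e^{V(\xi-\xi_j)}\mathcal LZ_j .\tag{S4}$$
These functions, and $g_w$ itself, have $L^2$ norm $O(\varepsilon^{-1/2})$.

Choose a smooth $\vartheta$ with $\vartheta(\xi+\Lambda)=\vartheta(\xi)+\Lambda$ and $\vartheta=\xi_j$ near $\operatorname{supp}\chi_j$. Write
$$\varphi=e^{ik\vartheta}(\zeta_1Z_1+\zeta_2Z_2+\varphi_\perp),\qquad\langle Z_j^*,\varphi_\perp\rangle=0,$$
with $\varphi_\perp$ periodic. Let $\Pi$ be the uniformly bounded projection onto such $\varphi_\perp$ along the $Z_j$, and let $\mathcal L_k=e^{-ik\vartheta}\mathcal Le^{ik\vartheta}$. The first equation in (4) gives
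$$(\lambda-\Pi\mathcal L_k)\varphi_\perp=\Pi\Big(g_we^{-ik\vartheta}\psi+\sum_j\zeta_j\mathcal LZ_j\Big).$$

By (S4), $\Pi\mathcal L_k-\mathcal L_k$ is uniformly bounded in $L^2$. Also $g_u=-\varepsilon^{-2}(6U^2-2)+O(\varepsilon^{-1})$, so (S1) controls the real part of the quadratic form of the left side. Its imaginary part is $\operatorname{Im}\lambda\,\|\varphi_\perp\|^2+O(\|\varphi_\perp\|\|\varphi_\perp\|_{H^1})$. Hence the operator is invertible and
$$\|\varphi_\perp\|\le\frac{C\varepsilon^{-1/2}}{|\lambda|+\varepsilon^{-2}}\big(\|\psi\|_\infty+|\zeta|\big).\tag{S5}$$

Pairing the first equation in (4) with $Z_j^*$ yields
$$\lambda\zeta_j=\oint\mu_j\big(e^{-ik\xi_j}\psi+s_jw'\zeta_j\big)+O(\varepsilon^2)\big(\|\psi\|_\infty+|\zeta|\big),\tag{S6}$$
where $\mu_j=Z_j^*g_w/\langle Z_j^*,Z_j\rangle$. Up to $O(\varepsilon)$ in $L^1$, the weight $\mu_j$ equals $h'(y_j)$ times the even probability density $\frac3{4\varepsilon}\operatorname{sech}^4[(\xi-\xi_j)/\varepsilon]$.

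*The potential.* Expand in the functions $e^{ik_n\xi}$, with $k_n=k+2\pi n/\Lambda$. For $n\ne0$, the second equation in (4) gives $\psi_n=m_n\varphi_n$, where
$$m_n=\frac{\lambda-iVk_n}{\lambda-iVk_n+Dk_n^2}=\frac1{1+iDk_n/V}+O\Big(\frac{|\lambda|}{|\lambda|+n^2}\Big).\tag{S7}$$
Thus $\psi=\psi_0e^{ik\xi}+S\varphi$, where the kernel of $S$ is continuous apart from one jump per period, and
$$\|S\varphi\|_\infty\le C(1+|\lambda|)^{1/2}\|\varphi\|_{L^1}.$$
We keep the mode $n=0$ as an unknown. It satisfies
$$(\lambda-iVk)(\psi_0-\varphi_0)+Dk^2\psi_0=0.\tag{S8}$$

By (S5), the contribution of $\varphi_\perp$ to $S\varphi$ is at most $C\varepsilon^{1/2}(\|\psi\|_\infty+|\zeta|)$, uniformly in $\lambda$. A Neumann series therefore determines $\varphi_\perp$ and $\psi$ from $(\zeta_1,\zeta_2,\psi_0)$. Equations (S6) and (S8) become a $3\times3$ system with analytic determinant $E_\varepsilon(\lambda,k)$. This is a Schur complement, so its zeros are the eigenvalues, with their algebraic multiplicities. It has three further properties.

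(*i*) *There are no large unstable eigenvalues.* For large $|\lambda|$, Eq. (S8) gives $|\psi_0|\le C|\varphi_0|$, and hence $\|\psi\|_\infty\le C|\lambda|^{1/2}|\zeta|$. Equation (S6) then forces $\zeta=0$, and the whole mode vanishes. So all eigenvalues with $\operatorname{Re}\lambda\geq0$ satisfy $|\lambda|\le\lambda_{\max}$, independently of $\varepsilon$.

(*ii*) *The determinant is real-symmetric:* $E_\varepsilon(\bar\lambda,-\bar k)=\overline{E_\varepsilon(\lambda,k)}$.

(*iii*) *It vanishes to second order at the origin.* The translation mode $(u',w')$ gives a null vector at $(\lambda,k)=(0,0)$, and it has $\psi_0=\varphi_0=0$. Take it as the first basis vector. The first column of the matrix and its third row (S8) are then $O(|\lambda|+|k|)$. Their common entry is $O(|\lambda|^2+|k|^2)$. Expanding the determinant proves the claim.

*The limit.* As $\varepsilon\to0$, we have $Z_j\to2\delta(\xi-\xi_j)$. The even weights in (S6) select the mean of the one-sided limits of $\psi$. By Eq. (3), they turn $s_jw'$ into $-(V/D)Y_j$. The convergence of the $3\times3$ matrix is uniform for bounded $\lambda$. Measuring lengths in $D/V$ and times in $D/V^2$, the limiting system is
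$$\lambda\zeta_i=-\kappa_i\Big[\psi_0-Y_i\zeta_i+\frac2L\sum_j\sum_{n\ne0}m_ne^{2\pi in(\xi_i-\xi_j)/L}\zeta_j\Big],$$
$$(\lambda-ik+k^2)\psi_0=\frac2L(\lambda-ik)(\zeta_1+\zeta_2),$$
with symmetric summation over $n$.

Put $q=e^{-L(1+ik)}$. The first term in (S7) is summed by
$$\frac1L\sum_{n}\frac{e^{2\pi in\xi/L}}{1+ik_n}=\frac{e^{-(1+ik)\xi}}{1-q},\qquad0<\xi<L .$$
Substitute $\varrho=\psi_0-2(\zeta_1+\zeta_2)/[L(1+ik)]$, which does not change the determinant. The system becomes
$$M\zeta+\boldsymbol\kappa\varrho=0,\qquad(\lambda-ik+k^2)\varrho=\frac{2ik\lambda}{L(1+ik)}(\zeta_1+\zeta_2),$$
where $\boldsymbol\kappa=(\kappa_1,\kappa_2)^T$, $M=\lambda+\operatorname{diag}(\boldsymbol\kappa)(K^0+\lambda K^1)$, and
$$K^0=\begin{pmatrix}1-Y_1&0\\0&1-Y_2\end{pmatrix}+\frac2{1-q}\begin{pmatrix}q&e^{-a(1+ik)}\\e^{-b(1+ik)}&q\end{pmatrix}.$$
The matrix $K^1(\lambda,k)$ comes from the remainder in (S7). It is analytic and uniformly bounded. Up to a constant factor, $E_\varepsilon$ thus converges to
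$$E_0=(\lambda-ik+k^2)\det M+\frac{2ik\lambda}{L(1+ik)}\,(1,1)\operatorname{adj}(M)\,\boldsymbol\kappa .\tag{S9}$$

### 3. The spectrum at weak feedback

In this section, constants are independent of $\delta$. Put $\lambda=\delta\nu$, and define $F$ and $H$ by $\det M=\delta^2F$ and $(1,1)\operatorname{adj}(M)\boldsymbol\kappa=\delta^2H$. Their values $F_0,H_0$ at $\delta=0$ satisfy
$$F-F_0=O\big(\delta|\nu|(1+|\nu|)\big),\qquad H-H_0=O(\delta|\nu|).\tag{S10}$$
At $k=0$, the rows of $K^0$ are $(\alpha_1,\alpha_1)$ and $(\alpha_2,\alpha_2)$. Therefore
$$F_0(\nu,0)=\nu(\nu+\beta),\qquad H_0(\nu,0)=(\hat\kappa_1+\hat\kappa_2)\nu .\tag{S11}$$

With $P_j=\hat\kappa_j(1+Y_j)$ and $R_j=\hat\kappa_j(1-Y_j)$, expanding the determinant gives
$$(1-q)F_0=(\nu+R_1)(\nu+R_2)-q(\nu-P_1)(\nu-P_2).$$
By Eq. (8), $P_1P_2=e^LR_1R_2$. Away from $\nu=-R_j$, the equation $F_0=0$ is thus equivalent to
$$T(\nu):=\prod_{j=1,2}\frac{1-\nu/P_j}{1+\nu/R_j}=e^{ikL}.\tag{S12}$$
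We assume the criterion (11) in Secs. 3.1–3.3.

**3.1. Interface modes.** Let $p_1=\sum_j(R_j^{-1}+P_j^{-1})>0$ and $p_2=\sum_j(R_j^{-2}-P_j^{-2})$. By Eq. (7), $p_2$ is a positive multiple of
$$\frac{Y_1}{(\hat\kappa_1A)^2}+\frac{Y_2}{(\hat\kappa_2B)^2}.$$
We claim that $p_2>0$. The condition $\Gamma>0$ says that
$$\frac{\hat\kappa_1A+\hat\kappa_2B}{\hat\kappa_1+\hat\kappa_2}>\frac{1-e^{-L}}L .$$
The right side exceeds $e^{-L/2}=\sqrt{AB}$. Hence
$$(\sqrt A-\sqrt B)(\hat\kappa_1\sqrt A-\hat\kappa_2\sqrt B)>0 .$$
If $A>B$, this gives $\hat\kappa_1A>\hat\kappa_2B$, while Eq. (7) gives $Y_2>|Y_1|$. So $p_2>0$. The case $A<B$ is symmetric.

Since $p_2>0$ and $P_1P_2>R_1R_2$, for real $\omega\neq0$ we have
$$|T(i\omega)|^2=\prod_j\frac{1+\omega^2/P_j^2}{1+\omega^2/R_j^2}<1 .$$
The function $T$ has no poles in the closed right half-plane, and $T(\infty)=e^{-L}$. By the maximum principle, the only zero of $F_0$ with $\operatorname{Re}\nu\ge0$ and real $|k|\le\pi/L$ is the origin. There $\ln T=-p_1\nu+p_2\nu^2/2+\dots$, so the zero continues as
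$$\nu=-\frac{iL}{p_1}k-\frac{p_2L^2}{2p_1^3}k^2+O(k^3).\tag{S13}$$

**3.2. The two neutral branches.** Fix a large constant $C_1$. Consider the cone $|\nu|\le C_1|k|$, $|k|\le k_0$, and put $\nu=k\tau$. The function $E_0/(\delta k)^2$ is analytic in $(\tau,k,\delta)$. At $\delta=0$ it equals $(k-i)F_0(k\tau,k)/k$, which has one simple root in $\tau$.

For small $k_0$ and $\delta$, the cone therefore contains exactly one branch of zeros, and it is an analytic perturbation of (S13). Its linear coefficient remains imaginary by real symmetry. Thus $\operatorname{Re}\nu\le-c_0k^2$ on this branch.

For the second branch, write $E_0=0$ as
$$\lambda-ik+k^2=-\frac{2ik\lambda}{L(1+ik)}\frac HF .\tag{S14}$$
By (S9), the quadratic part of $E_0$ at the origin is $\lambda-ik$ times the linear part of $\delta^2F$. The two slopes $d\lambda/dk$ are therefore $i$ and $O(\delta)$, which are distinct. On the branch with slope $i$, Eqs. (S10) and (S11) give $H/F\to(\hat\kappa_1+\hat\kappa_2)/\beta+O(\delta)$ as $k\to0$. Hence
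$$\lambda=ik-[\Gamma+O(\delta)]k^2+O(k^3).\tag{S15}$$
This proves (D2) for $E_0$.

**3.3. No other zeros.** Let $\operatorname{Re}\nu\ge0$, let $k$ be real with $|k|\le\pi/L$, and let $(\nu,k)$ lie outside the cone. Then
$$|F_0|\ge c_0(|\nu|+|k|)(1+|\nu|).$$
Near the origin this follows from $F_0=\beta\nu+O(|k|+|\nu|^2)$ and the choice of $C_1$. Elsewhere it follows from Sec. 3.1, compactness, and $F_0\sim\nu^2$ at infinity.

By (S10), the same bound holds for $F$, while $|H|\le C(|\nu|+|k|)$. The right side of (S14) is therefore $O(\delta|k|)$.

Suppose that (S14) holds. If $k=0$, then $\lambda=0$, which lies in the cone. Otherwise, the real part of (S14) gives $|k|\le C\delta$, and then $\lambda=ik[1+O(\delta)]$. Consequently $\nu$ is bounded and $k=O(\delta|\nu|)$. Equations (S10) and (S11) now give
$$\frac HF=\frac{\hat\kappa_1+\hat\kappa_2}{\nu+\beta}+O(\delta).$$
Insert this in (S14) and use $\operatorname{Re}(\nu+\beta)^{-1}\le\beta^{-1}$. We obtain
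$$\operatorname{Re}\lambda\le-[\Gamma+O(\delta)]k^2<0,$$
a contradiction. This proves (D1) for $E_0$.

**3.4. Instability.** If both $\kappa_j>0$ but $\Gamma<0$, the derivation of (S15) is unchanged. It gives $\operatorname{Re}\lambda>0$ for small $k\neq0$.

If some $\kappa_j<0$, let $\nu_*=\max_j(-R_j)>0$. If $\nu_*$ equals some $P_j$, then $F_0(\nu_*,k)=0$ for all $k$. Otherwise $T$ is real on $(\nu_*,\infty)$, and $|T|$ passes from $\infty$ to $e^{-L}$ on that interval. Then $T=\pm1$ at some $\nu>0$.

In either case, continuity in $k$ gives a zero of $F_0$ with $\operatorname{Re}\nu>0$ at some real $k\ne0$. At this $k$, we have $E_0/\delta^2\to(k^2-ik)F_0$ as $\delta\to0$. By Hurwitz's theorem, $E_0$ has a zero with $\operatorname{Re}\lambda>0$.

### 4. Persistence and nonlinear stability

**Lemma.** *Let analytic functions $E_n$ converge uniformly to $E$ on a complex neighborhood of the set $\{\operatorname{Re}\lambda\ge0,\ |\lambda|\le\lambda_{\max}\}\times[-\pi/L,\pi/L]$. Suppose that each $E_n$ is real-symmetric and vanishes to second order at the origin. If the zeros of $E$ satisfy (D1) and (D2) there, so do those of $E_n$ for large $n$.*

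*Proof.* Away from the origin, $|E|$ is bounded below on this set. At the origin, the quadratic part of $E$ is a nonzero multiple of $(\lambda-i\omega_1k)(\lambda-i\omega_2k)$. By Cauchy's estimates, the quadratic parts of $E_n$ converge to it, and the remainders are uniformly cubic. All zeros of $E_n$ near the origin therefore satisfy $|\lambda|\le C|k|$.

The analytic functions $E_n(k\tau,k)/k^2$ converge to $E(k\tau,k)/k^2$, which has two simple roots $\tau_j(k)=i\omega_j-d_jk+O(k^2)$. So they too have two simple roots $\tau_{j,n}(k)$, which converge together with their derivatives on a fixed disc. Real symmetry and simplicity force $\tau_{j,n}(0)$ to be imaginary and $\tau_{j,n}'(0)$ to be real. Hence $\operatorname{Re}[k\tau_{j,n}(k)]\le-d_jk^2/2$ on a fixed interval of real $k$. ∎

*Proof of Theorem 2.* Section 1 gives the wave. If (11) holds, Secs. 2 and 3 verify the hypotheses of the Lemma for $E_\varepsilon\to E_0$, and property (*i*) of Sec. 2 excludes large eigenvalues. If (11) fails, the unstable zero from Sec. 3.4 persists by Hurwitz's theorem. The same arguments apply along any convergent sequence of parameters, which gives local uniformity. ∎

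*Proof of Theorem 1(a).* On a ring of length $N\Lambda$, only the Bloch numbers $k\in2\pi\mathbb Z/(N\Lambda)$ occur. The linearization is sectorial with compact resolvent. Apart from the double eigenvalue zero, its spectrum therefore lies strictly in the left half-plane.

The linearization maps every perturbation to one of zero total mass. One of the two zero eigenvalues thus belongs to the one-dimensional quotient by the zero-mass subspace. On that subspace, zero is algebraically simple, and its eigenfunction is the translation mode.

For a semilinear parabolic equation, a smooth curve of equilibria attracts nearby solutions exponentially, with asymptotic phase, if zero is a simple eigenvalue and the remaining spectrum lies strictly in the left half-plane [16, Sec. 5.1]. Applying this result in the comoving frame at fixed mass proves (a). ∎

*Proof of Theorem 1(b).* Fix $\varepsilon$, $\Lambda$ and the mass. Since zero is algebraically simple at fixed mass, the translation mode spans the kernel of the linearized profile equation and does not lie in its range. This mode is also the derivative of the profile equation with respect to $V$. The implicit function theorem, with $V$ as an unknown and a phase condition, therefore continues the wave to nearby kinetics.

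The coefficients in Eq. (4) then change by a uniformly small amount. A direct energy estimate bounds the eigenvalues with $\operatorname{Re}\lambda\ge0$, uniformly for these kinetics. On this bounded set, repeat the reduction of Sec. 2 with the same $Z_j$ and $Z_j^*$. The eliminated block remains invertible, and the new determinant is uniformly close to $E_\varepsilon$. Properties (*ii*) and (*iii*) hold for it as well, since they use only real coefficients, mass conservation and the translation mode. The Lemma gives stability.

Finally, shift $u$ and $v$ by constants so that the orbit lies in the open positive quadrant. Approximate $f/(uv)$ in $C^2$ near the orbit by a polynomial $Q$. Every monomial of $uvQ$ has the form $\pm\gamma u^iv^j$ with $\gamma>0$ and $i,j\ge1$. It is the mass-action term of the reaction
$$i\,\mathrm U+j\,\mathrm V\to(i\pm1)\,\mathrm U+(j\mp1)\,\mathrm V .$$
Thus $uvQ$ is a mass-action kinetics with a stable wave. ∎
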